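\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools}
\usepackage[margin=28mm]{geometry}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\NN}{\mathbb Z_{\ge0}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\sg}[1]{\langle #1\rangle}
\newcommand{\qbin}[2]{\begin{bmatrix}#1\\#2\end{bmatrix}_{q}}
\title[A short proof of positivity for $q$-binomial quotients]
{A short proof of positivity for polynomial quotients of
$q$-binomial coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Yang and Zhong recently showed that a quotient of two Gaussian binomial
coefficients with a common upper index has nonnegative coefficients
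whenever it is a polynomial, as Gatzweiler and Krattenthaler had
conjectured. They realized the quotient as the Hilbert series of an
Artinian weighted complete intersection, using Kneser's addition theorem
to count the elements of a semigroup in an interval. We prove the same
theorem, including the realization, by an elementary count of about one
page. After dividing the generators by their greatest common divisor, we
work modulo the smallest generator or modulo the difference of the largest
and the smallest, whichever is greater. In place of Kneser's theorem we
need only the fact that iterated sums of a generating set containing zero
keep growing until they fill a cyclic group.
\end{abstract}
\maketitle

\section{Introduction}
The Gaussian binomial coefficients are the polynomials
\[
 \qbin nj=\prod_{i=1}^{j}\frac{1-q^{n+1-i}}{1-q^i}
 \qquad(0\le j\le n).
\]
Dividing one of them by another with the same upper index gives a rational
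function
\[
 Q_{n,k,\ell}(q)=\qbin nk\bigg/\qbin n\ell .
\]
Conjecture~1 of Gatzweiler and Krattenthaler~\cite{GK} asserts that no
negative coefficient can occur when this function is a polynomial.

By symmetry, the essential range is $0\le\ell<k\le n/2$. The cases
$\ell\le2$ and $k-\ell\le3$ are covered in~\cite{GK}. Gatzweiler,
Levic\'an-Santib\'a\~nez and Yoshida~\cite{GLY} reduced the conjecture to
a family of semigroup inequalities, which characterize the degrees of a
homogeneous regular sequence of maximal length. They verified these
inequalities for large $n$, in particular for $n\ge k^2$
\cite[Corollary~3.10]{GLY}. Yang and Zhong~\cite{YZ} then verified them in
all cases and obtained the theorem below. The purpose of this note is to
give a simpler proof of it.

\begin{theorem}[{\cite[Theorem~1.1]{YZ}}]\label{thm:main}
Suppose that $0\le k,\ell\le n$ and that $Q_{n,k,\ell}(q)$ is a
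polynomial. Then its coefficients are nonnegative integers. If moreover
$\ell<k\le n/2$, then over every infinite field there is an Artinian
weighted complete intersection with Hilbert series $Q_{n,k,\ell}(q)$,
whose variables have weights $\ell+1,\ldots,k$ and whose equations have
degrees $n-k+1,\ldots,n-\ell$.
\end{theorem}

The difficulty lies in a statement about integers. Throughout, an
\emph{interval} is a set $[u,v]=\{x\in\ZZ:u\le x\le v\}$ with $u\le v$,
and $\sg S$ denotes the set of linear combinations of elements of $S$ with
coefficients in $\NN$. For intervals of equal length, the next result
is~\cite[Theorem~1.2]{YZ}.

\begin{theorem}\label{thm:interval}
Let $W$ and $V$ be intervals of positive integers with $\max W<\min V$.
Assume that
\begin{equation}\label{eq:D}
 |V\cap d\ZZ|\ge|W\cap d\ZZ|\qquad(d\ge1).
\end{equation}
Then
\begin{equation}\label{eq:H}
 |V\cap\sg S|\ge|S|\qquad(\varnothing\ne S\subseteq W).
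\end{equation}
\end{theorem}

The proof in~\cite{YZ} combines Kneser's theorem with a count over the
cosets of a stabilizer, a translation argument modulo $\max S$, and an
estimate for the position of a multiple of $\max S$. Two observations
allow us to do with less. First, we may assume that $\gcd S=1$. Each
further summand from $S$ then produces at least one new residue class,
until all classes are reached, and this trivial rate of growth is enough.
Second, when the diameter $w=\max S-\min S$ is at least $\min S$, it is
better to work modulo $w$. The target interval contains every class modulo
$w$, and $S$ already occupies $|S|-1$ classes, so just one more element
has to be found.

Several ingredients come from earlier work. When $w<\min S$, we follow
Yang and Zhong in lifting residues modulo $\min S$ and in using the
divisibility condition at an integer between $\min S$ and $\max S$;
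compare \cite[Lemmas~3.1 and~4.1]{YZ}. Division by $\gcd S$ occurs in the
proof of \cite[Theorem~3.9]{GLY}. Reducing a set of integers modulo its
diameter is a familiar device in the study of sumsets, used for instance
by Lev and Smeliansky~\cite{LS}. The algebraic step is that of~\cite{GLY}.

Section~\ref{sec:algebra} recalls the passage from algebra to semigroups,
and Section~\ref{sec:cyclic} contains the one lemma we need.
Both theorems are proved in Section~\ref{sec:interval}.
Appendix~\ref{app:criterion} reproves the algebraic criterion, so that no
result of \cite{GLY} or \cite{YZ} is assumed.

\section{Reduction to semigroups}\label{sec:algebra}
Give the variables of a polynomial ring $R$ over a field $F$ positive
integer weights. If a homogeneous regular sequence generates an ideal of
finite codimension in $R$, the graded quotient $A$ is called an
\emph{Artinian weighted complete intersection}. Its Hilbert series
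$\sum_j(\dim_F A_j)q^j$ lies in $\NN[q]$.

\begin{proposition}[{cf.\ \cite[Propositions~3.3 and~3.6]{GLY}}]
\label{prop:ci}
Let $F$ be an infinite field, and let $W$ and $V$ be nonempty finite sets
of positive integers, of the same size, that satisfy \eqref{eq:H}. Grade
$R=F[x_u:u\in W]$ by $\deg x_u=u$. Then there are forms $f_v\in R$ of
degree $v$, one for each $v\in V$, that constitute a regular sequence. The
quotient $R/(f_v:v\in V)$ is finite dimensional, and its Hilbert series is
\begin{equation}\label{eq:product}
 \frac{\prod_{v\in V}(1-q^v)}{\prod_{u\in W}(1-q^u)}.
\end{equation}
\end{proposition}

This criterion builds on work of Iano-Fletcher~\cite{IF} and of Pizzato,
Sano and Tasin~\cite{PST}. It is observed in \cite[Section~2]{YZ} that the
complex case can also be deduced from a theorem of Bender and
Spaenlehauer~\cite[Theorem~3.8]{BS}.

For $0\le\ell<k\le n/2$, cancellation shows that $Q_{n,k,\ell}(q)$ equals
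\eqref{eq:product} with
\begin{equation}\label{eq:intervals}
 W=[\ell+1,k],\qquad V=[n-k+1,n-\ell].
\end{equation}
These intervals have the same size, and $\max W<\min V$. At a primitive
$d$th root of unity, \eqref{eq:product} has order
$|V\cap d\ZZ|-|W\cap d\ZZ|$. Hence \eqref{eq:D} holds whenever
$Q_{n,k,\ell}(q)$ is a polynomial.

\section{A cyclic estimate}\label{sec:cyclic}
The following standard observation replaces Kneser's theorem.

\begin{lemma}\label{lem:growth}
Let $S$ be a finite set of positive integers with $\gcd S=1$. Let
$m\in S$, and suppose that $S$ meets exactly $e$ residue classes
modulo $m$. If $p\ge1$ and $c\ge p\max S$ are integers, then
\[
 \bigl|[c-m+1,c]\cap\sg S\bigr|\ge\min(m,\,e+p-1).
\]
\end{lemma}
\begin{proof}
Let $C_j\subseteq\ZZ/m\ZZ$ consist of the residues of sums of $j$
elements of $S$, with repetition allowed. Then $|C_1|=e$, and
$C_j\subseteq C_{j+1}$ because $m\in S$. If $C_j=C_{j+1}$, then $C_j$ is
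invariant under adding any element of $S$, so it is all of $\ZZ/m\ZZ$
because $\gcd S=1$. Therefore $|C_p|\ge\min(m,e+p-1)$. Each class in $C_p$
contains an element of $\sg S$ that is at most $c$, and adding a
nonnegative multiple of $m$ moves this element into $[c-m+1,c]$.
\end{proof}

\section{The interval count and positivity}\label{sec:interval}
\subsection{Generators with no common divisor}

\begin{proposition}\label{prop:count}
Let $S$ be a finite set of positive integers with $\gcd S=1$, least
element $a$ and greatest element $M$. Let $I=[b,c]$, where $b>M$ and
$c-b\ge M-a$. If every integer in $[a,M]$ has a multiple in $I$, then
$|I\cap\sg S|\ge|S|$.
\end{proposition}
\begin{proof}
Put $t=|S|$, $w=M-a$ and $r=|I|$, so that $t\le w+1\le r$. Choose a
multiple $pM\in I$. Since $b>M$, we have $p\ge2$.

\smallskip\noindent\emph{Case 1: $w<a$.}
If $pa\ge b$, then the $t$ elements of $(p-1)M+S$ lie in
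$[pa,pM]\subseteq I$, and we are done. Otherwise $pa<b\le pM$, so some
$d\in[a,M-1]$ satisfies $pd<b\le p(d+1)$. As $d$ has a multiple in $I$,
we must have $(p+1)d\le c$. Thus
\[
 r=c-b+1\ge(p+1)d-p(d+1)+1\ge a-(p-1).
\]
It follows that at most $p-1$ points of $J=[c-a+1,c]$ lie outside $I$.

The elements of $S$ are distinct modulo $a$, since $w<a$. By
Lemma~\ref{lem:growth} with $m=a$ and $e=t$, either
$|J\cap\sg S|\ge t+p-1$ or $J\subseteq\sg S$. In the first event, at least
$t$ of these points belong to $I$. In the second, $I\cap\sg S$ contains
$I\cap J$, which has $\min(r,a)\ge w+1\ge t$ elements.

\smallskip
From now on $w\ge a$. The only two elements of $S$ that are congruent
modulo $w$ are $a$ and $M$, so $S$ meets exactly $t-1$ classes modulo $w$.

\smallskip\noindent\emph{Case 2: $w\ge a$ and $w\in S$.}
If $t\le w$, then Lemma~\ref{lem:growth} with $m=w$ and $e=t-1$ gives at
least $\min(w,t+p-2)\ge t$ elements of $\sg S$ in $[c-w+1,c]\subseteq I$.
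If $t=w+1$, then $S$ meets every class modulo $w$. Since $w\in S$, every
integer greater than $M$ then belongs to $\sg S$, and
$|I\cap\sg S|=r\ge t$.

\smallskip\noindent\emph{Case 3: $w\ge a$ and $w\notin S$.}
Here $a<w$, so $2a<M<2w$. In particular, no element of $S$ is divisible
by $w$. For $s\in S$, the numbers
\[
 s+(p-i)a+iM\qquad(i=0,1,\ldots,p)
\]
belong to $\sg S$ and form an arithmetic progression with difference $w$.
Its first term satisfies
\[
 s+pa\le M+2(p-1)a\le pM\le c,
\]
and its last term is $s+pM>b$. Since $|I|>w$, the progression cannot jump
over $I$. Hence $I\cap\sg S$ contains an integer congruent to $pM+s$
modulo $w$. As $s$ varies, this accounts for $t-1$ classes, none of which
contains $pM$. The number $pM$ itself is therefore a $t$th element of
$I\cap\sg S$.
\end{proof}

\subsection{Proofs of the two theorems}

\begin{proof}[Proof of Theorem~\ref{thm:interval}]
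Given a nonempty $S\subseteq W$, put
\[
 g=\gcd S,\qquad S'=\{s/g:s\in S\},\qquad I=\{x\in\ZZ:gx\in V\},
\]
and let $a=\min S'$ and $M=\max S'$. For every $d\in[a,M]$, the integer
$gd$ lies in the interval $W$. Thus \eqref{eq:D} at $g$ shows that $I$ is
an interval with at least $M-a+1$ elements, and \eqref{eq:D} at $gd$ shows
that $I$ contains a multiple of $d$. Also $\min I>M$, because
$\min V>\max W\ge gM$. Proposition~\ref{prop:count} applies to $S'$ and
$I$, and gives
\[
 |V\cap\sg S|=|I\cap\sg{S'}|\ge|S'|=|S|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The quotient is unchanged when $k$ is replaced by $n-k$, or $\ell$ by
$n-\ell$, so let $k,\ell\le n/2$. Its degree is
$k(n-k)-\ell(n-\ell)=(k-\ell)(n-k-\ell)$, which would be negative for
$k<\ell$. For $k=\ell$ the quotient equals $1$. Now let $\ell<k$. By
Section~\ref{sec:algebra}, the intervals \eqref{eq:intervals} satisfy the
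hypotheses of Theorem~\ref{thm:interval}, and hence \eqref{eq:H}.
Proposition~\ref{prop:ci} yields the required complete intersection. The
coefficients of $Q_{n,k,\ell}(q)$ are the dimensions of its graded
components.
\end{proof}

\begin{example}
All three cases of Proposition~\ref{prop:count} occur for
$(n,k,\ell)=(13,6,1)$, where $W=[2,6]$ and $V=[8,12]$. For each set below,
$I=V$ and $pM=10$.
The set $S=\{3,5\}$ falls under Case~1: the sums $6,8,10$ fill the classes
modulo $3$ and lift to $12,11,10$.
The set $S=\{2,3,5\}$ falls under Case~2: it misses only the class of $1$
modulo $3$, which the sum $2+2$ supplies.
The set $S=\{2,5\}$ falls under Case~3: the progression $6,9,12$
contributes $9$, and $pM=10$ is the additional element.
\end{example}

\appendix
\section{The regular-sequence criterion}\label{app:criterion}
The argument below is that of \cite[Lemma~3.2 and Proposition~3.3]{GLY},
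written in affine terms and over any infinite field.

\begin{proof}[Proof of Proposition~\ref{prop:ci}]
Let $\overline F$ be an algebraic closure of $F$. For
$\varnothing\ne S\subseteq W$, let $T_S\subseteq\overline F^{\,W}$ be the
set of points whose nonzero coordinates are exactly those indexed by $S$.
It is a torus of dimension $|S|$. We choose the forms $f_v$ one at a time,
writing $Z_S$ for the common zero set in $T_S$ of the forms chosen so far.

Suppose that $f_v$ is the next form to be chosen. If $v\in\sg S$, then the
space $R_v$ of forms of degree $v$ contains a monomial that vanishes
nowhere on $T_S$. For each irreducible component of $Z_S$, the forms
vanishing identically on that component are therefore a proper
$F$-subspace of $R_v$. As $S$ ranges over the sets with $v\in\sg S$, we
obtain finitely many such subspaces. Since $F$ is infinite, we can take
$f_v$ outside all of them. This choice lowers the dimension of every
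nonempty $Z_S$ with $v\in\sg S$, where the empty set has dimension
$-\infty$.

When all the forms have been chosen, \eqref{eq:H} gives
\[
 \dim Z_S\le|S|-|V\cap\sg S|\le0,
\]
so $Z_S$ is finite. But $Z_S$ is invariant under the scalings
$x_u\mapsto\lambda^ux_u$ with $\lambda\in\overline F^{\,*}$, and these
have infinite orbits in $T_S$. Thus every $Z_S$ is empty, and the forms
have no common zero other than the origin. The Nullstellensatz shows that
$R/(f_v:v\in V)$ is finite dimensional.

Since $|V|=\dim R$, the forms are a system of parameters in the
localization of $R$ at $\mathfrak m=(x_u:u\in W)$. This local ring is
Cohen--Macaulay, and in such a ring every system of parameters is a
regular sequence \cite[Theorem~2.1.2]{BH}. The sequence is regular in $R$
as well: the kernel of multiplication by one form, modulo the preceding
ones, is a graded module whose localization at $\mathfrak m$ vanishes, so
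it is zero. Finally, $R$ has Hilbert series $\prod_{u\in W}(1-q^u)^{-1}$,
and factoring out a homogeneous nonzerodivisor of degree $v$ multiplies a
Hilbert series by $1-q^v$. This gives \eqref{eq:product}; see also
\cite[Corollary~3.3]{Stanley}.
\end{proof}

\end{document}
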